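\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\HA}{\mathsf{HA}}
\newcommand{\IPC}{\mathsf{IPC}}
\newcommand{\iGL}{\mathsf{iGL}}
\newcommand{\iGLC}{\mathsf{iGLC}}
\newcommand{\iGLH}{\mathsf{iGLH}}
\newcommand{\iGLV}{\mathsf{iGLV}}
\newcommand{\NNIL}{\mathsf{NNIL}}
\newcommand{\parb}{\mathsf{parb}}
\newcommand{\SN}{\mathsf{SN}}
\newcommand{\CSN}{\mathsf{C}{\downarrow}\mathsf{SN}}
\newcommand{\pres}{\mathrel{|\!{\approx}}}
\newcommand{\pce}{\preccurlyeq}
\newcommand{\sce}{\succcurlyeq}
\newcommand{\lr}{\leftrightarrow}

\begin{document}
\title{The Provability Logic of $\HA$ via Finite Diagrams}
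\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Mojtahedi's theorem that the provability logic of
Heyting Arithmetic is the decidable logic $\iGLH$. Every unprovable proposition
is refuted by a finite family of sets of its subformulas, which we call a
\emph{diagram}. From a diagram we write down one substitution, which reduces the
problem to the known $\Sigma_1$-provability logic of $\HA$. No projective
approximations, provability models or modal fixed points are needed. The proof
gives a decision procedure running in doubly exponential time.
\end{abstract}
\tableofcontents

\section{Introduction}
In provability logic one reads $\Box$ as formal provability in a fixed
arithmetical theory, and asks which modal propositions the theory proves under
every substitution of sentences for atoms. For Peano Arithmetic the answer is the
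G\"odel-L\"ob logic \citep{Solovay}. For Heyting Arithmetic $\HA$, the
intuitionistic version $\iGL$ of that logic is sound but incomplete. An early
example of a missing principle is $\Box(A\vee B)\to\Box(\Box A\vee B)$
\citep{Leivant}. The missing principles were organized by means of
$\Sigma_1$-preservativity in \citep{Visser02,Iemhoff03}. For
$\Sigma_1$-substitutions the problem was solved in \citep{AM18}, and again by
another method in \citep{VZ19}. For arbitrary substitutions, \citep{Moj22} gives
the answer: a decidable logic $\iGLH$, whose definition we recall in
Section~\ref{sec-H}.

In this paper we give a new proof of that theorem, in the following form. The
logic $\iGLV$ is defined in Section~\ref{sec-V} by explicit rules, and diagrams
are defined in Section~\ref{sec-diagrams}.

\begin{theorem}\label{main}
For every modal proposition $A$, the following are equivalent.
\begin{enumerate}
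\item $\iGLH\vdash A$.
\item $\iGLV\vdash A$.
\item $\HA\vdash\alpha_{\HA}(A)$ for every arithmetical substitution $\alpha$.
\item No diagram over the set of subformulas of $A$ refutes $A$.
\end{enumerate}
Moreover, $\iGLH$ is decidable in doubly exponential time.
\end{theorem}

The argument of \citep{Moj22} starts from the relative projective approximations
of a separate paper \citep{Moj25}. It characterizes several preservativity and
admissibility relations and introduces a new semantics. It then reduces the
problem to the $\Sigma_1$ case in two stages, the first of which iterates a
fixed-point construction. We keep the reduction to the $\Sigma_1$ case, an idea
from \citep{AM15,Moj22}, and replace the rest. Besides textbook facts, we quote
only the $\Sigma_1$-completeness theorem and the $\NNIL$ approximation in terms of
which it is stated. Both are also inputs to \citep{Moj22}. We use no result of
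\citep{Moj22,Moj25}. Section~\ref{sec-par} shows that one statement used there
needs to be amended.

The idea is as follows. For $\Sigma_1$-substitutions, a finite Kripke model $W$
acts together with all finite models that map monotonically into $W$
(Lemma~\ref{transfer}). To refute $A$ we label every point of all these models by
a set of subformulas of $A$. Visser's rule is what allows a labelling to be
continued downwards by one point. A single recursion, \eqref{eq-eps} below,
produces a labelling together with propositions that define it.

Several ingredients are adapted from work on admissible rules. Obtaining tight
predecessors from Visser's rule is the method of \citep{Iemhoff01}. Finite
certificates with tight predecessors relative to a set of subformulas, and the
passage from them to definable valuations, appear in
\citep{Rybakov,Jerabek07,Jerabek15}; \citep{Ghilardi} is closely related. The
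propositions \eqref{eq-eps} are modelled on those of \citep{deJongh}. The link
between $\NNIL$ and monotone maps comes from \citep{NNIL}, and
Lemma~\ref{glue} uses the gluing of models in \citep{Smorynski}.

\subsection*{Road map}
Section~\ref{sec-prel} fixes the definitions and states what we quote.
Section~\ref{sec-pres} proves $\iGLV\subseteq\iGLH$. Section~\ref{sec-diagrams}
proves that $\iGLV$ is complete for diagrams, and Section~\ref{sec-real} turns a
diagram into a substitution. Section~\ref{sec-HA} uses this substitution twice,
for arithmetical completeness and for $\iGLH\subseteq\iGLV$. The appendix recalls
the known proof of arithmetical soundness.

\section{Preliminary definitions and facts}\label{sec-prel}

\subsection{Propositional language and substitutions}
We use the language of \citep{Moj22}. Its atoms are countably infinitely many
\emph{variables} $x,y,\dots$ and countably infinitely many \emph{parameters}
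$p,q,\dots$. Its connectives are $\bot,\wedge,\vee,\to,\Box$. We put
$\top:=\bot\to\bot$, $\bigwedge\emptyset:=\top$, $\bigvee\emptyset:=\bot$ and
$\boxdot A:=A\wedge\Box A$. The set $\parb$ consists of $\bot$, the parameters and
the boxed propositions.

A \emph{substitution} $\theta$ replaces variables by propositions and fixes the
parameters. The \emph{outer substitution} $\check\theta$ replaces only the
occurrences of variables outside boxes, so it fixes every member of $\parb$.

An \emph{arithmetical substitution} $\alpha$ sends variables to arithmetical
sentences and parameters to $\Sigma_1$-sentences. It is a
\emph{$\Sigma_1$-substitution} if all its values are $\Sigma_1$. Its extension
$\alpha_{\HA}$ commutes with $\bot,\wedge,\vee,\to$ and reads $\Box$ as
provability in $\HA$.

\subsection{Propositional logics, theories and Kripke models}\label{sec-logics}
The logic $\iGL$ extends intuitionistic propositional logic $\IPC$ by the axioms
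\[
\Box(A\to B)\to(\Box A\to\Box B),\quad \Box A\to\Box\Box A,\quad
\Box(\Box A\to A)\to\Box A,\quad p\to\Box p
\]
($p$ a parameter), and is closed under modus ponens and necessitation. The logic
$\iGLC$ has in addition all axioms $A\to\Box A$.

A \emph{theory} is a set that contains $\iGL$ and is closed under modus ponens. We
write $\Gamma\vdash A$ if $A$ belongs to the theory generated by $\Gamma$. A theory
is \emph{prime} if it omits $\bot$ and contains a disjunct of each of its
disjunctions. A theory that is maximal among those omitting a given proposition is
prime. So each theory is the intersection of its prime extensions.

The \emph{Horn theorems} of $\iGL$ are its theorems of the form
$s_1\wedge\dots\wedge s_k\to s$ with $k\geq0$ and $s_i,s\in\parb$. Each modal axiom
above, and each result of necessitation, is $\IPC$-equivalent to a Horn theorem.
Hence, with boxed propositions read as atoms, \emph{$\iGL$ is the set of
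$\IPC$-consequences of its Horn theorems}. In particular $\iGL$ is closed under
outer substitutions.

An \emph{$\iGL$-model} is an intuitionistic Kripke model with order $\pce$ and a
further relation $\sqsubset$. This relation is transitive and conversely
well-founded, $a\pce a'\sqsubset a''$ implies $a\sqsubset a''$, and parameters
persist along $\sqsubset$. A point $a$ forces $\Box A$ if all $a'\sqsupset a$ force
$A$. Such models validate $\iGL$. They validate $\iGLC$ if
${\sqsubset}\subseteq{\pce}$.

\subsection{Relative projectivity and the logic $\iGLH$}\label{sec-H}
Call a proposition \emph{positive} if it is built from $\parb$ by $\wedge$ and
$\vee$. Let $\SN$ be the least set that contains $\parb$, is closed under $\wedge$
and $\vee$, and contains $\boxdot(I\to N)$ whenever $I$ is positive and $N\in\SN$.
This is the class $\SN(\Box)$ of \citep{Moj22}. Each $N\in\SN$ is fixed by outer
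substitutions and, by an easy induction, satisfies $N\vdash\Box N$.

The class $\CSN$ consists of those $E$ with $E\vdash\Box E$ for which there are a
substitution $\theta$ and an $E^\dagger\in\SN$ such that
\begin{equation}\label{eq-proj}
E\vdash x\lr\theta(x)\ \text{ for all variables }x,
\qquad\text{and}\qquad \vdash\check\theta(E)\lr E^\dagger .
\end{equation}
The identity substitution shows that $\SN\subseteq\CSN$. Define
\[
A\pres B\quad\text{iff}\quad
\text{for all $E\in\CSN$: }E\vdash A\text{ implies }E\vdash B.
\]
Then $\iGLH$ is the theory generated by all $\boxdot(\Box A\to\Box B)$ with
$A\pres B$.

\subsection{The logic $\iGLV$}\label{sec-V}
Let $\{B\}G$ stand for $G$ if $G\in\parb$, and for $B\to G$ otherwise. Let $\rhd$
be the least relation between propositions that satisfies the following.
\begin{description}
\item[Ax] If $A\vdash B$, then $A\rhd B$.
\item[Cut] If $A\rhd B$ and $B\rhd C$, then $A\rhd C$.
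\item[Conj] If $A\rhd B$ and $A\rhd C$, then $A\rhd(B\wedge C)$.
\item[Disj] If $A_1\rhd C$ and $A_2\rhd C$, then $(A_1\vee A_2)\rhd C$.
\item[Mont] If $A\rhd B$ and $s\in\parb$, then $(s\to A)\rhd(s\to B)$.
\item[Le] $A\rhd\Box A$.
\item[V] $(B\to\bigvee Z)\rhd\bigvee_{G\in Z}\{B\}G$, where $Z$ is a finite set of
propositions, $F$ is any proposition and $B=\bigwedge_{G\in Z}(G\to F)$.
\end{description}
This is the calculus of \citep{Visser02,Iemhoff03,Moj22}, except that V is a
special case of Visser's rule. The logic $\iGLV$ is the theory generated by all
$\boxdot(\Box A\to\Box B)$ with $A\rhd B$.

\subsection{Known results}
The box-free $\NNIL$ propositions are generated from atoms and $\bot$ by $\wedge$,
$\vee$ and implications whose antecedent contains no implication.

\begin{theorem}[\citealp{Visser02}]\label{nnil}
For every box-free $C$ there is a $C^*\in\NNIL$ in the atoms of $C$ such that
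$\IPC\vdash C^*\to C$, and $\IPC\vdash N\to C^*$ for every $N\in\NNIL$ with
$\IPC\vdash N\to C$.
\end{theorem}

Define $A^+$ by recursion on the nesting of boxes. Write
$A=C(\vec a,\Box A_1,\dots,\Box A_k)$, where $C(\vec a,r_1,\dots,r_k)$ is box-free
and the $A_i$ are distinct. Put $A^+:=C^*(\vec a,\Box A_1^+,\dots,\Box A_k^+)$.

\begin{theorem}[\citealp{AM18,VZ19}]\label{sigma}
If $\iGLC\nvdash A^+$, then $\HA\nvdash\sigma_{\HA}(A)$ for some
$\Sigma_1$-substitution $\sigma$.
\end{theorem}

Soundness is due to de Jongh and Visser; see \citep{Visser02,Iemhoff03}. Since we
need it with parameters, we include the proof in Appendix~\ref{app}.

\begin{theorem}[\textbf{Soundness}]\label{sound}
If $\iGLV\vdash A$, then $\HA\vdash\alpha_{\HA}(A)$ for every arithmetical
substitution $\alpha$.
\end{theorem}

\section{Preservativity}\label{sec-pres}
This section checks that $\pres$ obeys the rules of Section~\ref{sec-V}. The two
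lemmas that are needed follow the theorem and its corollary.

\begin{theorem}\label{V-in-H}
$A\rhd B$ implies $A\pres B$. Hence $\iGLV\subseteq\iGLH$.
\end{theorem}
\begin{proof}
Ax, Cut and Conj are immediate. Let $E\in\CSN$.
\begin{itemize}
\item Le. If $E\vdash A$, then $\Box E\vdash\Box A$, and so $E\vdash\Box A$.
\item Mont. By Lemma~\ref{proj}, $E\wedge s\in\CSN$. So if $A\pres B$ and
$E\wedge s\vdash A$, then $E\wedge s\vdash B$.
\item V. Let $E\vdash B\to\bigvee Z$, and let $u\ni E$ be a prime theory. If $u$
does not meet $Z\cap\parb$, then Lemma~\ref{glue} with $Z_0=Z\cap\parb$ gives
$G\in Z\setminus\parb$ with $(B\to G)\in u$. So $u$ contains some $\{B\}G$ in
either case. As $u$ was arbitrary, $E\vdash\bigvee_{G\in Z}\{B\}G$.
\item Disj. Let $A_1\pres C$, $A_2\pres C$ and $E\vdash A_1\vee A_2$. Let $u\ni E$
be a prime theory. Lemma~\ref{glue} with $F=\top$, $Z_0=\emptyset$ and
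$Z_1=\{A_1,A_2\}$ gives $N\in\SN\cap u$ and $i$ with $E\wedge N\vdash A_i$. Since
$E\wedge N\in\CSN$, we get $E\wedge N\vdash C$, so $C\in u$. As $u$ was arbitrary,
$E\vdash C$.\qedhere
\end{itemize}
\end{proof}

\begin{corollary}\label{V-closed}
If $\iGLV\vdash A$ and $A\rhd B$, then $\iGLV\vdash B$. In particular, $\iGLV$ is
closed under necessitation.
\end{corollary}
\begin{proof}
We have $N\vdash A$ for a nonempty conjunction $N$ of generating axioms of $\iGLV$.
Since $N\in\SN\subseteq\CSN$ and $A\pres B$, also $N\vdash B$.
\end{proof}

\begin{lemma}\label{proj}
Let $E\in\CSN$, with $\theta$ and $E^\dagger$ as in \eqref{eq-proj}. Then
$E\vdash E^\dagger$, and $E\vdash C$ iff $E^\dagger\vdash\check\theta(C)$. If
$N\in\SN$, then $E\wedge N\in\CSN$, as witnessed by $\theta$ and
$E^\dagger\wedge N$.
\end{lemma}
\begin{proof}
We have $E\vdash C\lr\check\theta(C)$ for all $C$. This gives $E\vdash E^\dagger$
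and the ``if'' direction. The other direction is closure of $\iGL$ under outer
substitutions. The last claim holds because $\check\theta(N)=N$ and
$N\vdash\Box N$.
\end{proof}

\begin{lemma}\label{glue}
Let $u$ be a prime theory containing $E\in\CSN$. Let $Z=Z_0\cup Z_1$ be finite,
with $Z_0\subseteq\parb\setminus u$, and let $B=\bigwedge_{G\in Z}(G\to F)$. If
$E\vdash B\to\bigvee Z$, then $E\wedge N\vdash B\to G$ for some $N\in\SN\cap u$ and
$G\in Z_1$.
\end{lemma}
\begin{proof}
Write $C'$ for $\check\theta(C)$, and let $\Gamma$ be the theory generated by
$\SN\cap u$. By Lemma~\ref{proj}, $\Gamma$ contains $E^\dagger$ and hence
$B'\to\bigvee_{G\in Z}G'$. By the same lemma, it suffices to find $G\in Z_1$ with
$(B'\to G')\in\Gamma$.

Suppose there is none, and read boxed propositions as atoms. For each $G\in Z_1$
take a rooted intuitionistic Kripke model that forces $\Gamma$ and $B'$ but not
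$G'$. Below these models put a new root $a$ that forces exactly the atoms in
$\parb\cap u$. Persistence holds because $\parb\cap u\subseteq\Gamma$.

Since $u$ is prime, $a$ forces a positive proposition iff it belongs to $u$. So $a$
forces all Horn theorems, and hence $\iGL$. By induction, $a$ also forces every
$N\in\SN\cap u$. The only nontrivial case is $N=\boxdot(I\to N_1)$. Here
$\Box(I\to N_1)$ is an atom in $\parb\cap u$, and $I\to N_1$ holds at the old
points. If $a\Vdash I$, then $I\in u$, so $N_1\in u$ and $a\Vdash N_1$.

Thus $a\Vdash\Gamma$. But $a$ forces no $G'$ with $G\in Z$. Since the old points
force $B'$, it follows that $a\Vdash B'$. This contradicts
$(B'\to\bigvee_{G\in Z}G')\in\Gamma$.
\end{proof}

\section{Diagrams}\label{sec-diagrams}

\subsection{Types, cells and diagrams}
Fix a finite set $\Phi$ of propositions that is closed under subformulas. A
\emph{type} is a set $t\subseteq\Phi$ with the following properties:
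\begin{itemize}
\item $\bot\notin t$;
\item a conjunction in $\Phi$ belongs to $t$ iff both conjuncts do;
\item a disjunction in $\Phi$ belongs to $t$ iff some disjunct does;
\item if $C\to D$ and $C$ belong to $t$, then so does $D$.
\end{itemize}
For example, $u\cap\Phi$ is a type for each prime theory $u$. For a set $X$ of
types, $\bigcap X$ is taken inside $\Phi$, so that $\bigcap\emptyset=\Phi$.

A type $t$ is \emph{tight below} $c\subseteq\Phi$ if $t\subseteq c$ and every
implication $C\to D$ in $c\setminus t$ has $C\in t$ and $D\notin t$. Think of $c$
as what is true strictly above some point. Tightness says that $t$ is a correct
label for that point.

\begin{definition}
A \emph{cell} is a pair $w=(T_w,t_w)$, where $T_w$ is a set of types and
$t_w\in T_w$, such that:
\begin{itemize}
\item[(T)] for each $X\subseteq T_w$, some $t\in T_w$ is tight below $\bigcap X$
and has $t\cap\parb=t_w\cap\parb$.
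\end{itemize}
For cells $w,w'$ define
\begin{align*}
w\pce w' &\quad\text{iff}\quad T_{w'}\subseteq T_w\text{ and }t_w\subseteq t_{w'},\\
w\leq w' &\quad\text{iff}\quad w\pce w'\text{ or }T_{w'}\subsetneq T_w,\\
w\sqsubset w' &\quad\text{iff}\quad w<w',\text{ and }C\in t\text{ whenever }
\Box C\in t_w\text{ and }t\in T_{w'}.
\end{align*}
A \emph{diagram} over $\Phi$ is a set $W$ of cells such that for all $w\in W$:
\begin{itemize}
\item[(I)] if $(C\to D)\in\Phi\setminus t_w$, then $C\in t_{w'}$ and
$D\notin t_{w'}$ for some $w'\sce w$ in $W$;
\item[(B)] if $\Box C\in\Phi\setminus t_w$, then $C\notin t_{w'}$ for some
$w'\sqsupset w$ in $W$.
\end{itemize}
We say that $W$ \emph{refutes} $A\in\Phi$ if $A\notin t_w$ for some $w\in W$. It
\emph{validates} $A$ if $A\in t$ for all $w\in W$ and $t\in T_w$.
\end{definition}

Both $\pce$ and $\leq$ are partial orders. By (T) with $X=T_w$, every type in $T_w$
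contains $t_w\cap\parb$. Hence
\begin{gather}
w\leq w'\quad\text{implies}\quad T_{w'}\subseteq T_w\ \text{ and }\
t_w\cap\parb\subseteq t_{w'},\label{eq-mono}\\
w_1\leq w_2\sqsubset w_3\leq w_4\quad\text{implies}\quad w_1\sqsubset w_4.
\label{eq-comp}
\end{gather}

\subsection{Completeness theorem for $\iGLV$}
Call a theory $\Gamma$ \emph{closed} if it contains $\iGLV$, and $A\in\Gamma$ and
$A\rhd B$ imply $B\in\Gamma$. By Corollary~\ref{V-closed}, $\iGLV$ is closed.

If $u$ is any theory containing $\iGLV$, then $\Box^{-1}u:=\{C:\Box C\in u\}$ is a
closed theory. Indeed, it contains $\iGLV$ by necessitation. It is closed under
modus ponens by the first modal axiom, and under $\rhd$ by the generating axioms of
$\iGLV$.

For a theory $v$, put
\[
T(v):=\{u\cap\Phi: u\text{ is a prime theory and }u\supseteq v\}.
\]

\begin{theorem}[\textbf{Completeness}]\label{complete}
For each closed theory $\Gamma$ there is a diagram over $\Phi$ that validates every
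member of $\Phi\cap\Gamma$ and refutes every member of $\Phi\setminus\Gamma$.
\end{theorem}
\begin{proof}
Call $(v,u)$ a \emph{good pair} if $v$ and $u$ are prime theories, $v$ is closed,
$\Gamma\subseteq v\subseteq u$, and $v\cap\parb=u\cap\parb$. Let $W$ be the set of
all $(T(v),u\cap\Phi)$ with $(v,u)$ good. By Lemma~\ref{tight} below, these are
cells. Clearly $W$ validates $\Phi\cap\Gamma$. If $A\in\Phi\setminus\Gamma$, take a
prime $u\supseteq\Gamma$ omitting $A$. Lemma~\ref{shrink} below completes $u$ to a
good pair, so $W$ refutes $A$.

It remains to check (I) and (B) for the cell $w$ of a good pair $(v,u)$.

(I) Let $(C\to D)\in\Phi\setminus u$. Take a prime $u'\supseteq u\cup\{C\}$
omitting $D$. Lemma~\ref{shrink} gives a good pair $(v',u')$ with $v\subseteq v'$.
Its cell is as required.

(B) Let $\Box C\in\Phi\setminus u$. Then $\Box C\notin v$, so by L\"ob's axiom
$(\Box C\to C)\notin\Box^{-1}v$. Take a prime
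$u'\supseteq\Box^{-1}v\cup\{\Box C\}$ omitting $C$. By Le we have
$v\subseteq\Box^{-1}v$. So Lemma~\ref{shrink} gives a good pair $(v',u')$ with
$v\subseteq\Box^{-1}v\subseteq v'$. Let $w'$ be its cell.

We have $T(v')\subseteq T(v)$. The inclusion is proper, since $\Box C\in v'$ and so
$t_w\notin T(v')$. Thus $w<w'$. If $\Box D\in t_w$, then $\Box D\in v$, so $D\in v'$
and $D$ lies in every type of $T(v')$. Hence $w\sqsubset w'$, and
$C\notin t_{w'}$.
\end{proof}

\begin{lemma}\label{shrink}
Let $\Delta$ be a closed theory and $u\supseteq\Delta$ a prime theory. There is a
prime closed theory $v$ with $\Delta\subseteq v\subseteq u$ and
$v\cap\parb=u\cap\parb$.
\end{lemma}
\begin{proof}
The theory generated by $\Delta$ and $u\cap\parb$ consists of those $A$ for which
$s_1\to(\dots\to(s_k\to A))$ is in $\Delta$ for some $s_i\in u\cap\parb$. By Mont it
is closed. Extend it to a theory $v$ that is maximal among the closed theories
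contained in $u$. Clearly $\bot\notin v$.

Suppose that $A_1\vee A_2\in v$ but $A_1,A_2\notin v$. By Ax, Cut and Conj, the set
\[
\{B:(F\wedge A_i)\rhd B\text{ for some }F\in v\}
\]
is a closed theory containing $v$ and $A_i$. So it is not contained in $u$, and
there are $F_i\in v$ and $B_i\notin u$ with $(F_i\wedge A_i)\rhd B_i$. By Ax, Cut
and Disj,
\[
\bigl(F_1\wedge F_2\wedge(A_1\vee A_2)\bigr)\rhd(B_1\vee B_2).
\]
Hence $B_1\vee B_2\in v\subseteq u$. This is impossible, since $u$ is prime.
\end{proof}

\begin{lemma}\label{tight}
Let $v$ be a prime closed theory and $X\subseteq T(v)$. Then some $t\in T(v)$ is
tight below $\bigcap X$ and has $t\cap\parb=v\cap\Phi\cap\parb$.
\end{lemma}
\begin{proof}
Put
\[
c:=\bigcap X,\quad F:=\bigwedge c,\quad
Z:=(\Phi\setminus c)\cup\bigl((\Phi\cap\parb)\setminus v\bigr),\quad
B:=\bigwedge_{G\in Z}(G\to F).
\]
We claim that $\{B\}G\notin v$ for all $G\in Z$. Since $v\cap\Phi\subseteq c$, the
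set $Z$ is disjoint from $v$. This settles the case $G\in\parb$. Otherwise
$G\in\Phi\setminus c$, so some prime $u'\supseteq v$ contains $c$ and omits $G$.
Then $u'$ contains $F$, and hence $B$, so it omits $B\to G$. This proves the claim.

As $v$ is prime and closed, V yields $(B\to\bigvee Z)\notin v$. Let $u$ be maximal
among the theories that contain $v\cup\{B\}$ and omit $\bigvee Z$. Then $u$ is
prime, and $t:=u\cap\Phi$ belongs to $T(v)$. Since $u$ is disjoint from $Z$, we have
$t\subseteq c$ and $t\cap\parb=v\cap\Phi\cap\parb$.

Let $(C\to D)\in c\setminus t$. Certainly $D\notin u$. Suppose $C\notin u$. Then
$u,C\vdash\bigvee Z$ by maximality, so $u,C\vdash F$ because $B\in u$. As $C\to D$
is a conjunct of $F$, we get $u,C\vdash D$. Thus $(C\to D)\in t$, a contradiction.
So $C\in t$, and $t$ is tight below $c$.
\end{proof}

\section{From diagrams to substitutions}\label{sec-real}
Throughout this section, $W$ is a nonempty diagram over $\Phi$. For each $w\in W$
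choose a new parameter $q_w\notin\Phi$.

\subsection{Two Kripke models}
The finite model $\mathcal W$ has domain $W$, intuitionistic order $\leq$ and modal
relation $\sqsubset$. A point $w$ forces $q_{w'}$ iff $w'\leq w$, and it forces a
parameter $p\in\Phi$ iff $p\in t_w$. No other atom is forced. By \eqref{eq-mono} and
\eqref{eq-comp} this is an $\iGL$-model. It validates $\iGLC$, since
${\sqsubset}\subseteq{\leq}$.

For the second model, consider all finite partial orders equipped with a monotone
map into $(W,\leq)$, and take one copy of each up to isomorphism. Let $(U,\pce)$ be
their disjoint union, and let $b\colon U\to W$ be the union of the maps. One of the
components is $(W,\pce)$ with the identity map. We identify $W$ with this
component.

Put $a\sqsubset a'$ iff $b(a)\sqsubset b(a')$, and let $a$ force the same
parameters as $b(a)$ does in $\mathcal W$. We evaluate the variables in the next
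subsection. By \eqref{eq-comp}, the result is an $\iGL$-model $\mathcal U$.

\subsection{The substitution}
List without repetition, as $(w_1,c_1),\dots,(w_n,c_n)$, all pairs $(w,c)$ such that
$w\in W$ and $c=\bigcap X$ for some $X\subseteq T_w$. List larger pairs first:
\begin{equation}\label{eq-list}
w_i\leq w_j\ \text{ and }\ c_i\subseteq c_j\quad\text{imply}\quad j\leq i.
\end{equation}
By (T), choose $\tau_i\in T_{w_i}$ tight below $c_i$ with
$\tau_i\cap\parb=t_{w_i}\cap\parb$. \emph{Choose $\tau_i=t_{w_i}$ whenever
$t_{w_i}$ is tight below $c_i$.} By recursion on $i$, define
\begin{equation}\label{eq-eps}
\varepsilon_i:=q_{w_i}\wedge\bigwedge\{\nu_j: j<i,\ c_i\not\subseteq\tau_j\},
\qquad
\nu_i:=\varepsilon_i\to\bigvee_{j<i}\varepsilon_j .
\end{equation}
For the variables $x\in\Phi$ put
\[
\theta(x):=\bigwedge\{\nu_j: x\notin\tau_j\},
\]
and let $\theta$ fix all other variables. For $x\in\Phi$, the proposition
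$\theta(x)$ is box-free and its atoms are among the $q_w$. In $\mathcal U$, let each
variable $x\in\Phi$ be forced exactly where $\theta(x)$ is, and let the other
variables be forced nowhere.

The \emph{index} $\iota(a)$ of $a\in U$ is the least $i$ with
$a\Vdash\varepsilon_i$, or $n+1$ if there is none. By persistence, $a\pce a'$
implies $\iota(a')\leq\iota(a)$. For $i\leq n+1$ put
\[
c^i(a):=\bigcap\{\tau_{\iota(a')}: a'\sce a,\ \iota(a')<i\}.
\]
Directly from \eqref{eq-eps}, for $i,j\leq n$,
\begin{align}
a\Vdash\nu_j&\quad\text{iff}\quad\text{no }a'\sce a\text{ has index }j,
\label{eq-nu}\\
a\Vdash\varepsilon_i&\quad\text{iff}\quad w_i\leq b(a)\ \text{ and }\
c_i\subseteq c^i(a).\label{eq-force}
\end{align}

\begin{lemma}\label{index}
If $\iota(a)=i$, then $i\leq n$, $w_i=b(a)$ and $c_i=c^i(a)$.
\end{lemma}
\begin{proof}
We use induction on $i$. If $a'\sce a$ has index $j<i$, then
$w_j=b(a')\geq b(a)$ by the induction hypothesis, so $\tau_j\in T_{b(a)}$ by
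\eqref{eq-mono}. Hence $(b(a),c^i(a))$ occurs in our list, say as $(w_l,c_l)$.

If $l<i$, then $c_l=c^i(a)\subseteq c^l(a)$. So $a\Vdash\varepsilon_l$ by
\eqref{eq-force}, contrary to $\iota(a)=i$. Thus $i\leq l\leq n$, and
$a\Vdash\varepsilon_i$. Now \eqref{eq-force} gives $w_i\leq w_l$ and
$c_i\subseteq c_l$. So $l\leq i$ by \eqref{eq-list}, and therefore $l=i$.
\end{proof}

We may therefore label each $a\in U$ by the type $g(a):=\tau_{\iota(a)}$.

\begin{theorem}[\textbf{Realization}]\label{real}
For all $a\in U$, $w\in W$ and $C\in\Phi$:
\begin{enumerate}
\item $g(a)\in T_{b(a)}$ and $g(a)\cap\parb=t_{b(a)}\cap\parb$;
\item $g(w)=t_w$;
\item $\mathcal U,a\Vdash C$ iff $C\in g(a)$.
\end{enumerate}
Hence a proposition validated by $W$ holds throughout $\mathcal U$, and one refuted
by $W$ fails somewhere in $\mathcal U$.
\end{theorem}
\begin{proof}
Item 1 follows from Lemma~\ref{index} and the choice of $\tau_i$.

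For item 2 we use downward induction on $(W,\pce)$. Let $i=\iota(w)$, so that
$w_i=w$. Each $w'\succ w$ has $b(w')\neq w_i$, and hence index less than $i$. By
Lemma~\ref{index} and the induction hypothesis,
\[
c_i=\bigcap\{t_{w'}:w'\succ w\}\supseteq t_w.
\]
Let $(C\to D)\in c_i\setminus t_w$, and take $w'\sce w$ as in (I). The type $t_{w'}$
contains $C$ and omits $D$, so it omits $C\to D$. Therefore $w'=w$. Thus $t_w$ is
tight below $c_i$, and $g(w)=\tau_i=t_w$.

For item 3, first note that $g$ is monotone. Indeed, let $a\pce a'$ and
$i=\iota(a)$. Either $a'$ also has index $i$, or
$g(a)\subseteq c_i=c^i(a)\subseteq g(a')$. Now use induction on $C$. The cases
$\bot,\wedge,\vee$ hold because $g(a)$ is a type, and parameters are covered by
item 1.
\begin{itemize}
\item $C=x$. By \eqref{eq-nu}, $a\Vdash\theta(x)$ iff $x\in g(a')$ for all
$a'\sce a$. By monotonicity this means $x\in g(a)$.
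\item $C=D_1\to D_2$. If $C\in g(a)$, then every $a'\sce a$ with $D_1\in g(a')$ has
$D_2\in g(a')$, so $a\Vdash C$. If $C\notin g(a)$, choose $a'\sce a$ with
$C\notin g(a')$ and with least possible index $j$. Then $C\in c^j(a')=c_j$. By
tightness, $D_1\in g(a')$ and $D_2\notin g(a')$. So $a\nVdash C$.
\item $C=\Box D$. If $C\in g(a)$, then $C\in t_{b(a)}$. For $a'\sqsupset a$ we have
$g(a')\in T_{b(a')}$, so $D\in g(a')$ by the definition of $\sqsubset$. Hence
$a\Vdash C$. If $C\notin g(a)$, then $C\notin t_{b(a)}$, and (B) gives
$w'\sqsupset b(a)$ with $D\notin t_{w'}=g(w')$. As a point of $\mathcal U$, this $w'$
satisfies $w'\sqsupset a$. So $a\nVdash C$.\qedhere
\end{itemize}
\end{proof}

\subsection{$\NNIL$ descriptions}
Let $R$ be a finite set of atoms other than the $q_w$, and let an upward closed
subset $[r]$ of $(W,\leq)$ be given for each $r\in R$. Regard $r$ as true at
$w\in W$ iff $w\in[r]$, and at $a\in U$ iff $b(a)\in[r]$. Let $N_R$ be the
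conjunction of
\[
\bigvee_{w\in W}q_w,\qquad q_{w'}\to q_w\ \ (w\leq w'),\qquad
q_w\wedge q_{w'}\to\bigvee_{z\geq w,w'}q_z,\qquad
r\lr\bigvee_{w\in[r]}q_w,
\]
for $w,w'\in W$ and $r\in R$. This proposition is $\NNIL$, and it holds throughout
$(W,\leq)$ and $(U,\pce)$.

\begin{lemma}\label{describe}
Let $C$ be a box-free proposition in the atoms $q_w$ and $R$. If $C$ holds
throughout $(U,\pce)$, then $\IPC\vdash N_R\to C$.
\end{lemma}
\begin{proof}
Take any finite Kripke model in which $N_R$ holds everywhere. For each of its points
$a$, the set $\{w:a\Vdash q_w\}$ is nonempty, downward closed and directed. So it is
$\{w:w\leq b(a)\}$ for a unique $b(a)\in W$. This map $b$ is monotone, and
$a\Vdash r$ iff $b(a)\in[r]$. Hence, for the atoms in question, the model is
isomorphic to a component of $U$, and $C$ holds in it. The claim follows from the
finite model property of $\IPC$.
\end{proof}

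\begin{lemma}\label{transfer}
Let $A$ contain no variables. Then $\mathcal W,w\Vdash A^+$ iff
$\mathcal U,a\Vdash A$ for all $a$ with $b(a)\geq w$.
\end{lemma}
\begin{proof}
We use induction on the nesting of boxes. Write
$A=C(\vec p,\Box A_1,\dots,\Box A_k)$, where $C(\vec p,r_1,\dots,r_k)$ is box-free
and the $r_i$ are new atoms. By the induction hypothesis and \eqref{eq-comp},
\[
\mathcal U,a\Vdash\Box A_i\quad\text{iff}\quad\mathcal W,b(a)\Vdash\Box A_i^+ .
\]
Let $R$ consist of the atoms of $C$ other than the $q_w$. Let $[r_i]$ and $[p]$ be
the sets of points of $\mathcal W$ that force $\Box A_i^+$ and $p$, respectively.
With this valuation, $A^+$ has the same truth value as $C^*$ in $W$, and $A$ has the
same truth value as $C$ in $U$.

For $N\in\NNIL$, if $b(a)\Vdash N$ then $a\Vdash N$. This follows by induction on
$N$, because $b$ is monotone, and $a$ and $b(a)$ agree on implication-free
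propositions. So if $w\Vdash C^*$ and $b(a)\geq w$, then $a\Vdash C^*$, and hence
$a\Vdash C$.

Conversely, let $a\Vdash C$ whenever $b(a)\geq w$. Then $q_w\to C$ holds throughout
$U$, so $\IPC\vdash N_R\wedge q_w\to C$ by Lemma~\ref{describe}. Theorem~\ref{nnil}
gives $\IPC\vdash N_R\wedge q_w\to C^*$. Since $w$ forces $N_R\wedge q_w$ in
$(W,\leq)$, it forces $C^*$.
\end{proof}

\section{Provability logic of $\HA$}\label{sec-HA}

\subsection{Arithmetical completeness}
\begin{theorem}[\textbf{Reduction}]\label{reduction}
If some diagram refutes $A$, then $\HA\nvdash\alpha_{\HA}(A)$ for some arithmetical
substitution $\alpha$.
\end{theorem}
\begin{proof}
Let $\mathcal W$, $\mathcal U$ and $\theta$ be obtained from the diagram as in
Section~\ref{sec-real}. By Theorem~\ref{real}, $A$ fails at some $a\in U$. Each
$x\lr\theta(x)$ holds throughout $\mathcal U$, so $\theta(A)$ also fails at $a$.

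As $\theta(A)$ contains no variables, Lemma~\ref{transfer} gives
$\mathcal W,b(a)\nVdash\theta(A)^+$. Hence $\iGLC\nvdash\theta(A)^+$. By
Theorem~\ref{sigma}, $\HA\nvdash\sigma_{\HA}(\theta(A))$ for some
$\Sigma_1$-substitution $\sigma$. Put $\alpha(x):=\sigma_{\HA}(\theta(x))$ for
variables and $\alpha(p):=\sigma(p)$ for parameters. Then
$\alpha_{\HA}(A)=\sigma_{\HA}(\theta(A))$.
\end{proof}

\subsection{The two axiomatizations agree}
\begin{theorem}\label{H-is-V}
$\iGLH=\iGLV$.
\end{theorem}
\begin{proof}
By Theorem~\ref{V-in-H} and Corollary~\ref{V-closed}, it suffices to show that
$A\pres B$ implies $\iGLV\vdash\Box A\to\Box B$. Suppose
$\iGLV\nvdash\Box A\to\Box B$, and let $u$ be the theory generated by $\iGLV$ and
$\Box A$. Then $\Box^{-1}u$ is a closed theory that contains $A$ and omits $B$.

Let $\Phi$ be the set of subformulas of $A$ and $B$. Theorem~\ref{complete} gives a
diagram $W$ over $\Phi$ that validates $A$ and refutes $B$. Form $\mathcal U$ and
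$\theta$. By Theorem~\ref{real}, $A$ holds throughout $\mathcal U$ and $B$ fails
somewhere.

Read boxed propositions as atoms. Put $R:=(\Phi\cap\parb)\setminus\{\bot\}$ and
$[s]:=\{w:s\in t_w\}$ for $s\in R$. These sets are upward closed by \eqref{eq-mono}.
By Theorem~\ref{real}, $\mathcal U,a\Vdash s$ iff $b(a)\in[s]$. The proposition
$\check\theta(A)$ is built from $R$, the $q_w$ and $\bot$ by $\wedge,\vee,\to$, and
it holds throughout $\mathcal U$. So $N_R\vdash\check\theta(A)$ by
Lemma~\ref{describe}. Define
\[
M:=\bigwedge_{x\in\Phi}\bigl(x\lr\theta(x)\bigr),\qquad E:=\boxdot(N_R\wedge M),
\]
where $x$ ranges over variables.

We check that $E\in\CSN$. Clearly $E\vdash\Box E$, and $E\vdash x\lr\theta(x)$ for
all variables $x$. For $x\in\Phi$ the proposition $\theta(x)$ contains no variables,
so $\check\theta(M)$ is provable. Hence $\check\theta(E)$ is equivalent to
$\boxdot N_R\wedge\Box M$. This is equivalent to a member of $\SN$, because $N_R$ is
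a conjunction of a positive proposition and of implications between positive
propositions.

Now $E\vdash\check\theta(A)$, and so $E\vdash A$. On the other hand, $E$ holds
throughout the $\iGL$-model $\mathcal U$ and $B$ does not, so $E\nvdash B$. Thus
$A\pres B$ fails.
\end{proof}

\subsection{The main theorem and decidability}
\begin{proof}[Proof of Theorem~\ref{main}]
Items 1 and 2 are equivalent by Theorem~\ref{H-is-V}. The implication from 2 to 3 is
Theorem~\ref{sound}, and that from 3 to 4 is Theorem~\ref{reduction}. For the
implication from 4 to 2, apply Theorem~\ref{complete} to the closed theory $\iGLV$.

It remains to decide item 4. Let $A$ have $m$ subformulas. There are at most
$2^{2^m+m}$ pairs $(T,t)$, and for each of them (T) involves at most $2^{2^m}$ sets
$X$. Start with the set of all cells. Repeatedly delete any cell for which (I) or
(B) has no witness among the remaining cells. No member of a diagram is ever
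deleted, and what remains at the end is a diagram. So item 4 holds iff $A\in t_w$
for every remaining cell $w$. This takes time $2^{2^{O(m)}}$.
\end{proof}

\subsection{The role of parameters}\label{sec-par}
For $A$ without parameters, item 3 of Theorem~\ref{main} is membership in the
provability logic of $\HA$ in the usual sense. For such $A$, a derivation in $\iGLV$
needs no parameters, since we may replace all of them by $\bot$.

The definition of $\iGLH$ is different in this respect: there $E$ must be allowed to
contain parameters, as it does in the proof of Theorem~\ref{H-is-V}. To see this,
let
\[
A_0:=\Box\bot\to x\vee y,\qquad B_0:=(\Box\bot\to x)\vee(\Box\bot\to y).
\]
Suppose the language had no parameters, and let $E\in\CSN$ with $E\vdash A_0$. Then
$E^\dagger,\Box\bot\vdash\theta(x)\vee\theta(y)$. In the presence of $\Box\bot$ all
boxed propositions are provable, so $E^\dagger$ is equivalent to $\top$ or $\bot$.
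The disjunction property of $\IPC$ then shows that $E^\dagger$ and $\Box\bot$ prove
$\theta(x)$ or prove $\theta(y)$. Hence $E\vdash B_0$, and $\Box A_0\to\Box B_0$
would be an axiom.

But this principle is arithmetically false. Let $\rho$ be a $\Sigma_1$ Rosser
sentence, and let $\rho'$ be the opposite witness comparison. Then $\HA$ proves
$\Box\bot\to\rho\vee\rho'$, but neither $\Box\bot\to\rho$ nor $\Box\bot\to\rho'$, and
$\HA$ has the disjunction property. So the suggestion in
\citep[Section~5]{Moj22} to take the set of parameters empty must be applied to the
proposition being tested, and not to the definition of $\iGLH$.

The example also bears on an approximation theorem quoted from \citep{Moj25} in
\citep[Section~2.15]{Moj22}. It asserts that every box-free $A$ has a finite set
$\Pi$ of propositions in the atoms of $A$, each implying $A$ and projective relative
to $\NNIL$ propositions in the parameters of $A$, such that $A\rhd\bigvee\Pi$ is
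derivable with the full Visser rule. Take $A=p\to x\vee y$. The argument just given,
with $p$ in place of $\Box\bot$, shows that every member of $\Pi$ implies
$(p\to x)\vee(p\to y)$. That calculus is arithmetically sound, so reading $p$ as
$\Box\bot$ would validate $\Box A_0\to\Box B_0$. The assertion therefore cannot hold
as stated. Our proof avoids it by using the new parameters $q_w$.

\appendix
\section{Arithmetical soundness}\label{app}
Nothing in this appendix is new. The argument combines de Jongh's translation, as
used in \citep{Visser02}, with Friedman's \citep{Friedman}.

Let $\HA_n$ be given by the axioms of $\HA$ with code at most $n$, where $n$ is
always large enough to include Robinson's axioms. Let $\Box_n$ be its provability
predicate, with free variables replaced by their numerals as usual. We use the
standard fact that $\HA$ proves $\Box_n\varphi\to\varphi$ for all $n$ and $\varphi$,
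verifiably in $\HA$; see \citep{Troelstra}.

\begin{lemma}\label{dJ}
The following is verifiable in $\HA$. Let $S$ be a $\Sigma_1$-sentence and $F$ a
sentence. Let $Z=Z_0\cup Z_1$ be a finite set of sentences with
$Z_0\subseteq\Sigma_1$, and let $B=\bigwedge_{G\in Z}(G\to F)$. If
$\HA_n\vdash S\to(B\to\bigvee Z)$, then $\HA\vdash S\to D$, where
\[
D:=\bigvee Z_0\vee\bigvee_{G\in Z_1}\Box_n(B\to G).
\]
\end{lemma}
\begin{proof}
Write $[\varphi]$ for $\Box_n(B\to\varphi)\vee D$. Put
$\varphi^\circ:=\varphi\vee D$ for atomic $\varphi$, including $\bot$. Let
$(\cdot)^\circ$ commute with $\wedge,\vee,\exists$, and put
\[
(\varphi\to\psi)^\circ:=(\varphi^\circ\to\psi^\circ)\wedge[\varphi\to\psi],\qquad
(\forall x\,\varphi)^\circ:=\forall x\,\varphi^\circ\wedge[\forall x\,\varphi].
\]
By induction on $\varphi$, $\HA$ proves
\begin{itemize}
\item[(a)] $D\to\varphi^\circ$;
\item[(b)] $\varphi^\circ\to[\varphi]$;
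\item[(c)] $\varphi^\circ\lr\varphi\vee D$, if $\varphi$ is $\Delta_0$ or $\Sigma_1$.
\end{itemize}
Here (b) and (c) use formalized $\Sigma_1$-completeness, and (c) also uses the
decidability of $\Delta_0$-formulas.

Next, if $\varphi$ is derivable from a finite set $\Delta$ in $\HA_n$, then
$\varphi^\circ$ is derivable from $\Delta^\circ$ in $\HA$. This is shown by induction
on a natural deduction proof. Ex falso is handled by (a). In the introduction rules
for $\to$ and $\forall$, the extra conjunct follows from $[\bigwedge\Delta]$, which
(b) provides. An induction axiom for $\varphi$ is handled by induction for
$\varphi^\circ$, with the extra conjuncts obtained in the same way. The other axioms
are handled by (c), and the other rules are preserved directly.

Now reason in $\HA$ and assume $S$. By (c) we have $S^\circ$, and hence
$B^\circ\to\bigvee_{G\in Z}G^\circ$. For each $G\in Z$ we have $G^\circ\to D$, by (c)
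if $G\in Z_0$ and by (b) if $G\in Z_1$. So $G^\circ\to F^\circ$ by (a). Also
$[G\to F]$ holds, since $G\to F$ is a conjunct of $B$. Thus $B^\circ$ holds. Hence
some $G^\circ$ holds, and so does $D$.

All these proof transformations are primitive recursive, and the argument
formalizes in $\HA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sound}]
Fix $\alpha$, and write $A$ for $\alpha_{\HA}(A)$. The logic $\iGL$ is sound by the
derivability conditions, L\"ob's theorem and formalized $\Sigma_1$-completeness. By
induction on the derivation of $A\rhd B$, we show that $\HA$ proves:
\begin{center}
for every $\Sigma_1$-sentence $S$, if $\HA\vdash S\to A$ then $\HA\vdash S\to B$.
\end{center}
Ax, Cut and Conj are immediate. For Mont, note that $S\wedge s$ is equivalent to a
$\Sigma_1$-sentence. For Le, use $\HA\vdash S\to\Box S$. For V, apply Lemma~\ref{dJ}
with $Z_0$ the interpretations of the members of $Z\cap\parb$, and then reflection.
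For Disj, Lemma~\ref{dJ} with $F=\top$ and $Z_0=\emptyset$ turns
$\HA\vdash S\to A_1\vee A_2$ into $\HA\vdash S\to\Box_nA_1\vee\Box_nA_2$ for some $n$.
Each $\Box_nA_i$ is a $\Sigma_1$-sentence that provably implies $A_i$. By the
induction hypothesis it provably implies $C$.

Taking $S$ to be $0=0$ gives $\HA\vdash\Box A\to\Box B$, and hence
$\HA\vdash\boxdot(\Box A\to\Box B)$.
\end{proof}

\end{document}
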